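# Stability of the finite truncations of a stable linear network is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large networks are commonly analyzed through an infinite model, in the expectation that its stability carries over to finite networks of every size. This is known to be correct if the infinite network satisfies a small-gain condition with a horizon of one step. We show that for a horizon of two steps no algorithm can tell whether it is correct, even if the agents are identical, linear and coupled only to adjacent agents. We construct one planar array, depending on a single scalar gain, whose infinite version is exponentially input-to-state stable for all gains in $[0,1]$. The set of rational gains for which all its square truncations are stable is undecidable. It is also undecidable whether stability of the truncations is uniform in their size, even when each of them is known to be stable. The same holds for truncations of time-varying size, and already for chains if arbitrary agents may leave and join. On the positive side, the question is decidable for chains of fixed length, and a boundary layer restores the transfer of stability for every horizon.

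*Keywords:* Networked systems, input-to-state stability, small-gain theorem, spatially invariant systems, undecidability

## 1. Introduction

Sensor arrays, smart materials and urban traffic grids consist of many similar units, whose number is often unknown at the design stage and may change during operation. A useful stability certificate for such a system has to be *scale-free*: its constants must not depend on the number of units. The standard approach is to analyze an infinite network instead. For identical linear agents on a lattice, the Fourier transform then reduces stability to a condition on a matrix-valued trigonometric polynomial [2,3].

This approach presupposes that we can return from the infinite network to the finite one. Noroozi, Mironchenko and Wirth [1] examined that step for input-to-state stability (ISS). Their relaxed small-gain condition asks for a contraction after $M$ time steps, and it is necessary and sufficient for exponential ISS (eISS) of the infinite network. They proved that the stability indices pass to all truncations if $M=1$. They pointed out that $M>1$ calls for additional conditions, and they raised the problem of truncations with time-varying size.

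In this paper we show that such additional conditions cannot be both exact and checkable. We consider identical linear agents with rational coefficients, and obtain the following results.

- There is one planar array with one scalar gain that satisfies the relaxed small-gain condition with $M=2$, and for which it is undecidable whether all square truncations are stable (Theorem 7). The size at which instability first appears has no computable bound.
- Even if the infinite network, its half-planes and all its squares are eISS, it is undecidable whether the squares are eISS with common constants. The same holds for squares of time-varying size (Theorem 8).
- For subnetworks of arbitrary shape, the common decay rate cannot even be approximated (Theorem 11). With time-varying membership, undecidability occurs already on a line (Theorem 12).

Three positive results delimit these statements. The relaxed small-gain condition, applied to the truncations themselves, is a complete certificate (Proposition 3). Chains of fixed length admit a decision procedure (Theorem 13). Finally, a boundary layer whose width is determined by the infinite network transfers stability for every $M$ and every time-varying truncation (Theorem 14).

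The mechanism is simple. An agent sends a signal to a neighbor and subtracts the echo from a stored copy. The difference vanishes unless the neighbor is missing. A linear network can therefore detect its own boundary, and a signal in a quadrant behaves like a machine with two counters.

*Related literature:* Small-gain theory for infinite networks of individually ISS subsystems is developed in [4–6], and [5,6] also treat finite subnetworks. Those conditions disregard cancellations between subsystems, which are what the case $M>1$ exploits. For linear spatially invariant systems, stability transfers to finite arrays under a reflection symmetry and matching boundary conditions [7]. Discrepancies between long strings and their infinite models are exhibited in [8].

Finite sections of convolution operators are classically related to operators on half-spaces and quadrants [9,10]. In one dimension this yields normal-mode tests [11], and Theorem 13 is an algorithmic form of that theory. Two of our devices also come from Toeplitz theory: the boundary projection as a difference of products of shifts, and exponential rescalings that alter the infinite spectrum but not the finite ones.

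Undecidability is known for boundedness of switched linear systems [12] and for stability of saturated systems [13]. Spectral gaps of quantum spin lattices are undecidable [14], and such lattices can change their behavior at very large sizes [15]. Closest to our proofs is the work of Gamarnik [16,17], who embeds counter machines in random walks on an orthant, with transition rules prescribed separately on each face. The idea of aborting a computation at random and returning to the origin, used in Theorem 8, appears in [17]. In our setting no boundary rules are available, since all agents obey the same linear equation, and the infinite network must be stable. Theorem 11 uses the plane-filling tiles of Kari [18]. We are not aware of an earlier undecidability result for truncations of linear, spatially invariant networks.

## 2. Preliminaries

### 2.1. Notation

We write $|\cdot|$ for the maximum norm on $\mathbb R^m$ and for the supremum norm on $X=\ell^\infty(\mathbb Z^d,\mathbb R^m)$. Induced operator norms are denoted by $\|\cdot\|$, and $\|u\|=\sup_t|u(t)|$ for input signals. The spectral radius is $r(\cdot)$. The bracket $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise.

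Let $E=\{-1,0,1\}^d$ and $\Lambda_n=\{0,\dots,n-1\}^d$. Distances in $\mathbb Z^d$ refer to the maximum norm. A set $S\subset\mathbb N_0^d$ is a *lower set* if $0\le j\le i$ componentwise and $i\in S$ imply $j\in S$. The projection $P_S$ sets all components outside $S$ to zero.

### 2.2. System description

The infinite network consists of the agents

$$\Sigma_i:\quad x_i^+=f_i\big((x_{i+\delta})_{\delta\in E}\big)+u_i,\qquad i\in\mathbb Z^d. \tag{1}$$

**Assumption 1.** The map $f=(f_i)$ satisfies $f(0)=0$ and is Lipschitz continuous on $X$.

We call the network a *linear array* if $f=A$, where

$$(Ax)_i=\sum_{\delta\in E}A_\delta\,x_{i+\delta}$$

and the matrices $A_\delta$ do not depend on $i$. Whenever an array is the input of an algorithm, its coefficients are rational.

A *schedule* is a sequence of sets $S(t)\subset\mathbb Z^d$, $t\in\mathbb N_0$, listing the agents present at time $t$. The corresponding *truncation* is

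$$x(t+1)=P_{S(t)\cap S(t+1)}\,f(x(t))+P_{S(t+1)}\,u(t),\qquad x(0)=P_{S(0)}x(0). \tag{2}$$

Thus absent agents contribute zero, and a newcomer enters with an arbitrary state, which counts as an input. For a constant schedule $S$ we speak of the *subnetwork* $S$, and write $A_S=P_SAP_S$ in the linear case. In [1] the states of absent neighbors are treated as further inputs. By Assumption 1, these can be absorbed into $u$.

### 2.3. Computation and tilings

We use three classical facts.

**(F1)** [19] A register machine has finitely many registers with values in $\mathbb N_0$. Each nonhalting instruction either increments a register, or tests it for zero and decrements it if it is positive. Register machines compute all partial recursive functions. Any such machine can be simulated with two registers, by storing the original ones as exponents of primes.

It is therefore undecidable whether a two-counter machine started at $(0,0)$ halts. By adding a step counter before the simulation, we may restrict attention to machines whose run *either halts or is unbounded*.

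**(F2)** [20] It is undecidable whether a finite set of Wang tiles admits a tiling of the plane. By compactness, a set that does not tile the plane fails to tile some finite square.

**(F3)** [18] There is a finite set of tiles, each carrying an arrow to an adjacent site, with a notion of validity at a site that depends only on the tiles within a bounded distance, such that:

- some configuration is valid at every site;
- in any configuration, every infinite path that follows the arrows and visits only valid sites covers arbitrarily large squares.

## 3. Scale-Free Input-to-State Stability

**Definition 2.** A family of schedules is *scale-free eISS* if there are $C,\gamma\ge0$ and $\rho\in(0,1)$ such that

$$|x(t)|\le C\rho^t|x(0)|+\gamma\|u\|,\qquad t\in\mathbb N_0,$$

for every schedule of the family and every solution of (2). A subnetwork is *eISS* if this holds for its constant schedule. Its *ISS gain* is the supremum of $|x(t)|$ over all $t$ and all $\|u\|\le1$, with $x(0)=0$. It is *deadbeat* if, for $u=0$, all solutions vanish after a common finite time.

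The next statement is the argument of [1], applied to all truncations simultaneously.

**Proposition 3.** *A family of schedules that is closed under time shifts is scale-free eISS if and only if there are $M\in\mathbb N$ and $\alpha<1$ such that*

$$|x(M)|\le\alpha|x(0)| \tag{3}$$

*for all its schedules and all solutions with $u=0$.*

*Proof.* Necessity follows by choosing $C\rho^M<1$. Conversely, Assumption 1 and (3) give $|x((k+1)M)|\le\alpha|x(kM)|+c\|u\|$, where $c$ does not depend on the schedule. Iterate this inequality, and use Assumption 1 again at the intermediate times. ∎

For a linear array, $x_i(M)$ depends on the schedule only within distance $M$ of $i$. Only finitely many such local patterns exist, and for every family considered below they can be listed effectively. Hence (3) is a finite computation for each $M$. Trying $M=1,2,\dots$ will eventually certify every scale-free eISS family.

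For the infinite network we use the following linear-gain version of the condition in [1, Section 4].

**Definition 4.** The infinite network satisfies the *relaxed small-gain condition with horizon $M$* if there are a norm $W$ on $\mathbb R^m$ and $\alpha<1$ such that, for $u=0$,

$$\sup_iW(x_i(M))\le\alpha\sup_iW(x_i(0)).$$

This implies eISS of the infinite network. For $M=1$ it implies scale-free eISS of all schedules, because projections do not increase $\sup_iW(x_i)$.

## 4. Boundary Effects in Linear Networks

We now show that a truncated linear array can follow rules that depend on which neighbors are present.

**Definition 5.** A *walker* consists of a finite set $Q$ of states and, for each $\sigma\in E$, an operator on $\ell^\infty(\mathbb Z^d,\mathbb R^Q)$ of the form $(T_\sigma\varphi)_i=\sum_{\delta\in E}T_{\sigma,\delta}\varphi_{i+\delta}$. For $S\subset\mathbb Z^d$ we define

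$$(B_S\varphi)_i=[i\in S]\Big((T_0\varphi)_i+\sum_{\sigma\ne0}[i+\sigma\notin S]\,(T_\sigma\varphi)_i\Big). \tag{4}$$

For a subnetwork $S$, we let $B_S$ act on sequences supported in $S$. A pair $c=(q,i)$ is a *configuration*, and the matrix entry $B_S(c,c')$ is the *weight* of the step from $c$ to $c'$. Then $(B_S^k\varphi)(c)$ is the sum, over all $k$-step paths from $c$ that stay in $S$, of the product of the weights times the value of $\varphi$ at the endpoint.

We specify walkers by their rules, using two kinds of sensing.

*Sensing one neighbor.* Suppose the rule is an operator $R_0$ when $i+\sigma\in S$ and an operator $R_1$ otherwise, for one fixed $\sigma$. Take $T_0=R_0$ and $T_\sigma=R_1-R_0$.

*Sensing two walls.* Let $d=2$. We say that $i\in S$ is *on wall $k$* if $i-e_k\notin S$, and we denote the indicator of this event by $\chi_k$. Suppose that $S$ is a lower set, the plane, or an axis-parallel half-plane. Then $i-e_1-e_2\notin S$ exactly when $i$ is on at least one wall. Any four rules $R_{\chi_1\chi_2}$ are therefore realized by

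$$\begin{aligned}T_0&=R_{00},&T_{-e_1}&=R_{11}-R_{01},\\T_{-e_2}&=R_{11}-R_{10},&T_{-e_1-e_2}&=R_{10}+R_{01}-R_{00}-R_{11}.\end{aligned} \tag{5}$$

In both cases the remaining $T_\sigma$ are zero.

To a walker we associate the linear array with agent state $x_i=(\varphi_i,(y_i^\sigma)_{\sigma\in E},(z_i^\sigma)_{\sigma\in E})$, all entries being in $\mathbb R^Q$, and with the unforced dynamics

$$\begin{aligned}(y_i^\sigma)^+&=(T_\sigma\varphi)_i,\\(z_i^0)^+&=\sum_{\sigma\in E}y_i^\sigma,\qquad (z_i^\sigma)^+=y^\sigma_{i-\sigma}\quad(\sigma\ne0),\\\varphi_i^+&=z_i^0-\sum_{\sigma\ne0}z^\sigma_{i+\sigma}.\end{aligned} \tag{6}$$

These equations are the same for all agents and make no reference to $S$.

**Lemma 6.** *The array (6) has the following properties.*

*(i) For every schedule and $u=0$,*

$$\varphi(t+3)=P_{S''}B_{S'}\varphi(t), \tag{7}$$

*where $S'=S(t+1)\cap S(t+2)$ and $S''=S(t)\cap S'\cap S(t+3)$.*

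*(ii) A family of schedules that is closed under time shifts is scale-free eISS if the products of $k$ consecutive maps (7) tend to zero in norm as $k\to\infty$, uniformly over the family. A subnetwork $S$ is deadbeat if $B_S$ is nilpotent. For finite $S$, the nonzero eigenvalues of $A_S$ are the cube roots of those of $B_S$.*

*(iii) Let $N=3^d$, $\|T_0\|\le\kappa_0$ and $\|T_\sigma\|\le\kappa$ for all $\sigma$, with $\kappa>0$. If $N^2\kappa\kappa_0<1$, then the infinite network satisfies the relaxed small-gain condition with horizon $2$.*

*Proof.* (i) The value $\varphi_i(t+3)$ is formed only from the values $y_i^\sigma(t+1)$ at the same site. It therefore vanishes unless $i\in S(t)\cap S(t+1)$ and $i\in S(t+2)\cap S(t+3)$, that is, unless $i\in S''$. For $i\in S''$ the stored sum $z_i^0$ survives, while the copy of $y_i^\sigma$ sent to $i+\sigma$ survives exactly when $i+\sigma\in S'$. Hence

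$$\varphi_i(t+3)=\sum_{\sigma\in E}y_i^\sigma(t+1)-\sum_{\sigma\ne0}[i+\sigma\in S']\,y_i^\sigma(t+1),$$

which is (7).

(ii) The norms of $\varphi(0),\varphi(1),\varphi(2)$ are bounded by a constant times $|x(0)|$. The norms of $y(t+1)$ and $z(t+2)$ are bounded by a constant times $|\varphi(t)|$. The first two claims now follow from (7) and Proposition 3. The third holds because $A_S$ maps the three blocks $\varphi,y,z$ cyclically into each other, with product $B_S$.

(iii) On the full lattice, two steps of (6) give

$$\varphi^{++}=y^0,\qquad |z^{++}|\le N\kappa|\varphi|,\qquad |(y^\sigma)^{++}|\le N\|T_\sigma\|\,|z|.$$

Choose $\alpha\in(0,1)$ with $\alpha^3\ge N^2\kappa\kappa_0$. Put $\mu=\alpha/(N\kappa)$ and

$$W(x_i)=\max\Big\{|\varphi_i|,\ \alpha^{-1}|y_i^0|,\ \mu^2\max_{\sigma\ne0}|y_i^\sigma|,\ \mu|z_i|\Big\}.$$

If $\sup_iW(x_i)\le1$, then after two steps the four terms are at most $\alpha$, $N^2\kappa\kappa_0/\alpha^2$, $\alpha$ and $\alpha$, respectively. All four are at most $\alpha$. ∎

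## 5. From Infinite to Finite Networks

### 5.1. Square truncations

Fix a standard enumeration of Turing machines. Our main result concerns a single array with an adjustable gain.

**Theorem 7.** *There is a linear array $A(g)=A'+gA''$ on $\mathbb Z^2$, with $A'$ and $A''$ rational, that has the following properties.*

*(i) For every $g\in[0,1]$, the infinite network satisfies the relaxed small-gain condition with horizon $2$.*

*(ii) Let $g_k=1-10^{-2k-1}$. If the $k$th Turing machine does not halt on the empty tape, then every square $\Lambda_n$ is eISS for $g=g_k$. If it halts, then $r(A(g_k)_{\Lambda_n})>1$ for all sufficiently large $n$.*

*In particular, the set of rational $g\in[0,1]$ for which all squares are stable is undecidable.*

*Proof. Step 1: a randomized program.* We add to register machines a coin instruction, which takes one branch with probability $g$ and another with probability $1-g$.

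Consider the following fixed program, started with empty registers. It increments a register for as long as the coin selects the first branch. This produces a number $\zeta$ with $\mathbb P(\zeta\ge j)=g^j$. If $\zeta=0$, the program halts. Otherwise it computes $\lfloor\log_{100}\zeta\rfloor$ and simulates the Turing machine with that index. Let $H(g)$ be its halting probability.

For $g=g_k$ we have

$$\mathbb P(\zeta<100^k)\le100^k(1-g)=0.1,\qquad\mathbb P(\zeta\ge100^{k+1})\le e^{-10}.$$

Thus $H(g_k)\ge0.89$ if machine $k$ halts, and $H(g_k)\le0.11$ otherwise.

Assign distinct primes $p_1,\dots,p_l$ to the registers, put $P=p_1\cdots p_l$, and fix a prime $p_0>2\max_jp_j$. An integer $\nu\ge1$ encodes the register contents as its exponents of $p_1,\dots,p_l$. Each nonhalting instruction can be executed by multiplying $\nu$ by $a/b$, where

- $(a,b)=(p_0p_j,1)$ for an increment of register $j$;
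- $(a,b)=(p_0,p_j)$ for a decrement of register $j$;
- $(a,b)=(p_0,1)$ in all other cases.

The pair $(a,b)$ and the next instruction depend only on the current instruction, on $\nu\bmod P$ and on the coin. In every case $a>2b$.

*Step 2: the walker.* The walker senses the two walls and has three kinds of principal states.

- $\mathrm{Up}(q,s)$, where $q$ is a nonhalting instruction and $s\in\mathbb Z/P\mathbb Z$. Off wall 1, the walker moves by $(-1,1)$ and increases $s$ by one. On wall 1 and off wall 2, it executes $q$ for the residue $s$. This selects a pair $(a,b)$ and a next instruction $q'$, and the walker switches to $\mathrm{Down}(a,b,q')$ without moving.
- $\mathrm{Down}(a,b,q')$. Off wall 2, the walker moves by $(a,-b)$. It does so in $b$ downward and then $a$ rightward unit steps, through auxiliary states. On wall 2 and off wall 1, it switches without moving to $\mathrm{Up}(q',0)$, or to $\mathrm{Home}$ if $q'$ is the halting instruction.
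- $\mathrm{Home}$. On wall 2 and off wall 1, the walker moves by $(-1,0)$. On both walls it *restarts*: it moves by $(1,0)$ and enters $\mathrm{Up}(q_0,0)$, where $q_0$ is the first instruction.

There are no other transitions. Started in $\mathrm{Up}(q,0)$ at $(\nu,0)$, the walker reaches $(0,\nu)$ with $s=\nu\bmod P$, and then reaches $(a\nu/b,0)$. It therefore simulates the program. When the program halts, it returns along wall 2 to the configuration $o=(\mathrm{Home},0)$.

*Step 3: the weights.* Put $\ell(\delta)=\delta_1+2\delta_2$ and $\theta=400$. Let $J$ be an integer with $J\ge a+b$ for all pairs $(a,b)$ that occur.

The weight of a switch is its probability, namely $1$, $g$ or $1-g$. A move with total displacement $\delta$ has total weight $\theta^{-2J\ell(\delta)}$, and the restart carries an additional factor $2$. These totals are distributed over single steps as follows.

- An Up move has $\ell=1$. It is one step, of weight $\theta^{-2J}$.
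- A Down move has $\ell=a-2b\ge1$. We split its weight into $a+b$ integer powers of $\theta$, each at most $\theta^{-2}$.
- A Home move has $\ell=-1$. We execute it in $2J$ steps of weight $\theta$, of which only the last changes the site. All of these steps are permitted only on wall 2.
- The restart is one step, of weight $2\theta^{-2J}$.

Away from the walls only Up and Down moves occur, so $\|R_{00}\|\le\theta^{-2}$. All four rules have norm at most $\theta$. By (5), Lemma 6(iii) applies with $\kappa_0=\theta^{-2}$ and $\kappa=4\theta$, since $81\cdot4/400<1$. The coefficients of (6) are affine in $g$. This proves (i).

*Step 4: finite squares.* The matrix $B=B_{\Lambda_n}$ is nonnegative. We claim that every closed path passes through $o$.

A closed path without a restart cannot contain a Home move, since it would then move only to the left. Every Up or Down move increases $\ell$, so the path could consist only of switches at one site. But switches from Up to Down and from Down to Up take place at different sites. This proves the claim.

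Let $F_j\ge0$ be the total weight of the paths of length $j$ that start at $o$ and return there for the first time at their end. By the claim, the cycle expansion of the determinant reads

$$\det(I-\lambda^{-1}B)=1-\sum_jF_j\lambda^{-j}.$$

Put $G_n=\sum_jF_j$. Then $r(B)<1$ if $G_n<1$, and $B$ has a real eigenvalue greater than $1$ if $G_n>1$.

The first-return paths correspond to the halting runs whose simulation stays in $\Lambda_n$. Their displacement is zero, so all powers of $\theta$ cancel, and each has weight twice the probability of the run. Consequently $G_n$ increases to $2H(g)$ as $n\to\infty$.

For $g=g_k$, this limit is at most $0.22$ if machine $k$ does not halt, and at least $1.78$ if it does. Lemma 6(ii) now gives (ii). ∎

Stability of any one square is decidable. Hence no computable function of $k$ bounds the size of the first unstable square, for those $k$ for which there is one.

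One might hope that the difficulty disappears when all finite networks are known to be stable and only their performance is in question. The next theorem rules this out. It also covers time-varying sizes.

**Theorem 8.** *From a two-counter machine whose run halts or is unbounded, one can compute a linear array on $\mathbb Z^2$ with the following properties.*

*(i) The infinite network satisfies the relaxed small-gain condition with horizon $2$. Every axis-parallel half-plane and every finite lower set is eISS.*

*(ii) If the machine halts, then the family of all schedules of finite lower sets is scale-free eISS. This family includes the squares $\Lambda_{n(t)}$ for arbitrary sequences $n(\cdot)$.*

*(iii) If the machine does not halt, then the ISS gain of $\Lambda_n$ is at least $2^n$ for every $n$.*

*Proof.* Let $\theta=2000$ and $p=\theta^{-2}$. We may assume that the initial state $q_0$ is not halting. The walker has the states of the machine and one further state $h$. Its position represents the counters, and the walls provide the zero tests.

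Define a *home step* as follows. Off wall 1, move by $-e_1$ and enter $h$. On wall 1 and off wall 2, move by $-e_2$ and enter $h$. On both walls, *restart* by passing to $o=(q_0,0)$.

In a nonhalting machine state, the walker executes the instruction with probability $p$ and makes a home step with probability $1-p$. In the state $h$ it always makes a home step. In the halting state it has no transitions. A step with displacement $\delta$ has as its weight its probability multiplied by $\theta^{\delta_1+\delta_2}$.

Without the restarts, every row sum is at most $p\theta+\theta^{-1}=2/\theta$. With them, it is at most $2$. Lemma 6(iii) applies with $\kappa_0=2/\theta$ and $\kappa=8$. No restart occurs on a half-plane, so $\|B_S\|\le2/\theta$ there, and half-planes are eISS.

Now let $S$ be a nonempty lower set, possibly infinite, and write

$$B_S\varphi=B^0\varphi+\varphi(o)\,\beta,$$

where $\beta(c)$ is the probability of a restart from the configuration $c$. Let $\tau\in\mathbb N\cup\{\infty\}$ be the first time at which the run of the machine halts or lies outside $S$. Define

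$$v=\sum_{k\ge0}(B^0)^k\beta.$$

The value $v(q,i)$ is $\theta^{-i_1-i_2}$ times the probability of reaching a restart without leaving $S$. In particular, $0\le v\le1$.

Home steps never leave a lower set. Starting from $o$, the walker therefore fails to restart exactly when it executes the first $\tau$ instructions. Hence $v(o)=1-\varepsilon$, with $\varepsilon=p^\tau$. It follows that

$$B_Sv=v-\varepsilon\beta,\qquad B_S\mathbf 1\le\tfrac12\mathbf 1+\beta. \tag{8}$$

Suppose that $\tau<\infty$. The function $\psi=v+\varepsilon\mathbf 1$ takes values in $[\varepsilon,2]$, and (8) gives

$$B_S\psi\le\psi-\tfrac\varepsilon2\mathbf 1\le(1-\tfrac\varepsilon4)\psi.$$

Since $B_S$ is nonnegative, we obtain

$$\|B_S^k\|\le\frac2\varepsilon\Big(1-\frac\varepsilon4\Big)^k. \tag{9}$$

For finite $S$ we have $\tau<\infty$, because the run halts or is unbounded. This completes the proof of (i).

If the machine halts, then (9) also holds for $S=\mathbb N_0^2$. In a schedule of lower sets, the walls seen by a present agent are those of $\mathbb N_0^2$. Thus (7) becomes

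$$\varphi(t+3)=P_{S''}B_{\mathbb N_0^2}\varphi(t).$$

Products of $k$ such maps are dominated entrywise by $B_{\mathbb N_0^2}^k$. Lemma 6(ii) proves (ii).

If the machine does not halt, it needs $\tau\ge n$ steps to leave $\Lambda_n$. Apply the constant input $\beta$ to the $\varphi$-block; its norm is at most $1$. By (i), the solution converges to an equilibrium, which satisfies $\varphi=B_{\Lambda_n}\varphi+\beta$. By (8), this equilibrium has $\varphi=v/\varepsilon$. Hence $\varphi(o)=p^{-\tau}-1\ge2^n$, which proves (iii). ∎

**Corollary 9.** *For planar linear arrays, deciding scale-free eISS of the squares, of fixed or time-varying size, is equivalent to the halting problem. For the arrays that have this property, no computable function of the coefficients bounds the smallest horizon $M$ in (3).*

*Proof.* The search over $M$ described after Proposition 3 halts exactly on the scale-free eISS arrays. Theorem 8 gives the converse reduction. A computable bound on $M$ would turn the search into a decision procedure. ∎

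In this sense the relaxed small-gain condition is the best possible kind of criterion. It certifies every positive instance, and no method can also recognize every negative one.

**Remark 10.** The stability conclusions of Theorems 7 and 8 for fixed sizes also hold for the continuous-time arrays $\dot x=(A-I)x+u$. Indeed, $\|A_S^k\|\le C\rho^k$ implies $\|e^{t(A_S-I)}\|\le Ce^{-(1-\rho)t}$. The unstable squares in Theorem 7 have a real eigenvalue greater than $1$, and the equilibria used in Theorem 8 are unchanged.

### 5.2. Uncertain and time-varying membership

The margin in Theorem 8(ii) can be extremely small. If the shape of the network is also uncertain, the two undecidable alternatives lie far apart.

**Theorem 11.** *From a finite set of Wang tiles, one can compute a linear array on $\mathbb Z^2$ with the following properties.*

*(i) The infinite network and all finite subnetworks are deadbeat.*

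*(ii) If the tiles do not tile the plane, then all subnetworks are deadbeat within a common time.*

*(iii) If they tile the plane, then for every $k$ some subnetwork with at most $9(k+1)$ agents has $\|A_S^{3k}\|\ge2^k$ and ISS gain at least $2^k$.*

*Proof.* Superimpose the given tiles on those of (F3). Call a site *valid* if it is valid in the sense of (F3) and its Wang tile matches its four neighbors. A *valid path* follows the arrows through valid sites.

If the Wang tiles tile the plane, then an infinite valid path exists. Conversely, an infinite valid path covers arbitrarily large squares, which forces a tiling of the plane. By compactness, if there is no tiling, then the lengths of valid paths are bounded.

Encode the superimposed tiles by distinct binary words of a common length $K-1$, each containing a zero. Given a site $j$ and a set $S$, we say that the cell $\omega\in\mathbb Z^2$ has *base point* $j+K\omega$ and carries the word

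$$\big([\,j+K\omega+(s,1)\in S\,]\big)_{s=1}^{K-1}.$$

The walker is deterministic and senses only its upper neighbor. It moves along the horizontal and vertical lines through the base points. In one *round* it starts at a base point, follows a fixed route on which it reads the words of all cells needed to check validity, and returns. It stops if one of these words is not a code or if the current cell is invalid. Otherwise it proceeds to the base point indicated by the arrow. This requires only finitely many states. Every step has weight $2$.

From any configuration, the walker stops or begins a full round within a bounded time. Take the site where this round begins as $j$, and assign an arbitrary tile to every cell whose word is not a code. The completed rounds then trace a valid path.

On $\mathbb Z^2$ no word contains a zero, so the walker stops in its first full round. On a finite set it cannot walk forever, since an infinite valid path visits infinitely many cells. This proves (i). The bound on valid paths proves (ii).

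For (iii), let $S_\infty$ consist of the grid lines together with the sites that encode an everywhere valid configuration. On this set the walker never stops. Let $S$ contain the sites of $S_\infty$ within distance $1$ of its first $k+1$ positions. Then $(B_S^k\mathbf 1)(c)=2^k$ at its starting configuration $c$. Using $\mathbf 1$ in the $\varphi$-block as an initial state, or as an input at a single time, gives the two bounds. ∎

Thus the optimal common exponential rate of the finite subnetworks is either $0$ or at least $2^{1/3}$, and no algorithm can tell which.

When membership changes over time, time can take the place of the second space dimension.

**Theorem 12.** *From a finite set of Wang tiles, one can compute a linear array on $\mathbb Z$ with the following properties.*

*(i) All subnetworks, including the infinite chain, are deadbeat within a common time.*

*(ii) The family of all schedules of finite sets is scale-free eISS if and only if the tiles do not tile the plane.*

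*Proof.* Encode the tiles by distinct binary words of a common length $L$, each beginning with $01$. The walker senses its right neighbor and works in rounds of $L+2$ steps.

During the first $L$ steps it stays in place and records whether its right neighbor is present. It stops if the resulting word is not a code. It also stops if the tile does not match the one read in the preceding round, if there was one. Otherwise it moves two sites to the right or two sites to the left, each with probability $1/2$. After a move to the right, the next tile must match as an eastern neighbor. After a move to the left, it must match as a northern neighbor. The weights are the probabilities.

For a constant schedule, every word read in a full round is constant and hence is not a code. This proves (i).

For a general schedule, a product of maps (7), applied to $\mathbf 1$, gives the survival probability of the walker. The walker meets the factors from left to right, and so reads the schedule backwards in time. Fix the site and the time at which it begins a full round. After $a$ moves to the right and $b$ moves to the left, its site and time depend only on $(a,b)$. The words read therefore define a labeling of pairs $(a,b)\in\mathbb N_0^2$, and every adjacency is checked along some path.

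If the tiles do not tile the plane, then some triangle $\{a+b\le k\}$ cannot be tiled. For any schedule, some sequence of at most $k$ moves then causes the walker to stop. Every product of $(k+2)(L+2)$ consecutive maps (7) thus has norm at most $1-2^{-k}$. Lemma 6(ii) gives scale-free eISS.

Now suppose that a tiling exists, and fix a horizon. Let all agents of a sufficiently long interval be present at the times divisible by $3$. Choose $S(3t+1)=S(3t+2)$ freely within this interval, so that the map (7) at time $3t$ is $B_{S(3t+1)}$. Keep the even sites present throughout. Keep the odd sites present while the walker moves, and let them spell the tiling while it reads. A walker started at site $0$ then survives with probability one up to the chosen horizon. Since the horizon is arbitrary, there is no uniform exponential decay. ∎

### 5.3. When stability can be transferred

The next result shows that the second dimension, whether of space or of time, is needed for undecidability of scale-free eISS.

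**Theorem 13.** *For linear arrays on $\mathbb Z$, it is decidable whether the intervals $\Lambda_n$, $n\in\mathbb N$, are scale-free eISS.*

*Proof.* Let $A_+$ and $A_-$ be the restrictions of $A$ to $\mathbb N_0$ and $-\mathbb N_0$. For $n>2M$, each row of $A_{\Lambda_n}^M$ is a translate of a row of $A_+^M$ or $A_-^M$. Conversely, each row of $A_\pm^M$ and of $A^M$ arises in this way for large $n$. Scale-free eISS therefore requires $r(A)<1$ and $r(A_\pm)<1$.

If these inequalities hold, a terminating search finds $M$ with $\|A_\pm^M\|<1$. The intervals with $n>2M$ then satisfy (3). The finitely many shorter ones can be tested individually. It remains to decide the inequalities.

By Wiener's lemma, $r(A)<1$ holds if and only if $r(\sum_\delta A_\delta w^\delta)<1$ for all complex $w$ with $|w|=1$. This is a first-order statement over the reals, and so is decidable [21]. Suppose that it is true.

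The operator $A_+^k$ differs from the compression of $A^k$ to $\mathbb N_0$ by an operator of finite rank. Its essential spectral radius is thus less than one. Hence $r(A_+)<1$ if and only if $A_+$ has no eigenvalue $\lambda$ with $|\lambda|\ge1$.

For $|\lambda|\ge1$, consider the space of bounded complex sequences $(x_i)_{i\ge-1}$ that satisfy

$$\lambda x_i=A_{-1}x_{i-1}+A_0x_i+A_1x_{i+1},\qquad i\ge0. \tag{10}$$

A solution with $x_{-1}=x_0=0$ extends by zero to a bounded solution on $\mathbb Z$. It must vanish, because $r(A)<1$. The space therefore has dimension at most $2m$, and the left shift acts on it with norm at most one.

Consequently, $\lambda$ is an eigenvalue of $A_+$ exactly when (10) has a solution of the form $x_i=CF^{i+1}v$, with $x_{-1}=0$, $x_0\ne0$, and a power-bounded matrix $F\in\mathbb C^{2m\times2m}$.

Power-boundedness means that $F^*YF\preceq Y$ for some $Y\succ0$. By the Cayley–Hamilton theorem, it suffices to impose (10) for $i<2m$. The existence of such an eigenvalue is thus again a first-order statement. The same argument applies to $A_-$. ∎

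Although one cannot decide whether a boundary is harmful, one can always make it harmless by modifying nearby agents. Part (i) below allows nonlinear networks and nonlinear gains.

**Theorem 14.** *(i) Let $V(x)=\sup_iW_i(x_i)$, where $W_i\ge0$ and $W_i(0)=0$. Suppose that, as in [1], the infinite network satisfies*

$$V(x(M))\le\max\{\alpha(V(x(0))),\gamma(\|u\|)\} \tag{11}$$

*for some $\alpha,\gamma\in\mathcal K$ with $\alpha<\mathrm{id}$. Consider any schedule. At time $(k+1)M$, reset $x_i$ to zero if, for some $s\in\{1,\dots,M\}$, a site within distance $M-s$ of $i$ is missing from $S(kM+s-1)\cap S(kM+s)$. Then the truncation satisfies (11) between consecutive multiples of $M$, with the same $\alpha$ and $\gamma$.*

*(ii) Let $A$ be a linear array with $\|A^M\|\le\alpha<1$, and let $D>M^2\|A\|^M/(1-\alpha)$. In (2), replace $P_{S(t)\cap S(t+1)}$ by the diagonal operator $\Theta(t)$ with entries*

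$$\Theta_i(t)=\min\big\{1,\ \operatorname{dist}\big(i,\mathbb Z^d\setminus(S(t)\cap S(t+1))\big)/D\big\}.$$

*Then the family of all schedules is scale-free eISS.*

*Proof.* (i) Suppose that $i$ is not reset. By induction on $s$, the states at time $kM+s$ within distance $M-s$ of $i$ coincide with those of the infinite network started from $x(kM)$. Hence $W_i(x_i((k+1)M))$ obeys the bound in (11). If $i$ is reset, this value is zero.

(ii) Adjacent entries of $\Theta(t)$ differ by at most $1/D$. Therefore $\|A\Theta(t)-\Theta(t)A\|\le\|A\|/D$. Moving all diagonal factors to the left takes at most $M^2$ commutations, so

$$\|\Theta(M-1)A\cdots\Theta(0)A\|\le\|A^M\|+M^2\|A\|^M/D<1.$$

The proof of Proposition 3 now applies. ∎

For $M=1$ and a constant schedule, no present agent is reset in (i). This recovers the transfer result of [1] for zero boundary inputs.

## 6. Illustrative Example

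The echo mechanism can be seen in a chain with three scalar states per agent:

$$\varphi_i^+=2(y_i-z_{i-1}),\qquad y_i^+=\varphi_i,\qquad z_i^+=\varphi_{i+1}.$$

On the infinite chain, the stored copy $y_i$ and the echo $z_{i-1}$ agree after one step. Hence $\varphi(t+2)=0$ and $A^3=0$. The infinite chain is deadbeat, and so is every ring of such agents.

On the interval $\Lambda_n$, agent $0$ receives no echo, and $\varphi_0(t+2)=2\varphi_0(t)$. Every finite interval therefore has the eigenvalue $\sqrt2$. This unstable mode is invisible in the spectrum of the infinite model.

Theorem 14(i) applies with $M=3$. If the two agents nearest to each end reset their states at every third step, then all intervals are deadbeat in three steps, whatever their length.

Here the defect can be found by inspecting one boundary agent. In Theorem 7, the same subtraction supplies the zero tests of a computation, and the unstable loop gain appears only once the array is large enough to contain that computation.

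## 7. Conclusions and outlook

We have shown that the passage from an infinite network to its finite truncations changes character between the small-gain horizons $M=1$ and $M=2$. In the first case stability always transfers. In the second case, whether it transfers is undecidable for linear planar arrays. Any terminating test for scale-free stability of such arrays must therefore be conservative or exploit additional structure. The relaxed small-gain condition on the truncations remains a complete certificate, and a suitable boundary layer removes the need to decide the question.

Several problems remain open. The agent dimension in Theorem 7 is fixed but large, and we have not tried to minimize it. In Theorems 8, 11 and 12 it grows with the instance. Theorem 12 allows gaps inside the chain, and we have not settled the case in which only the length of the chain varies. A stationary walker that applies one of two matrices, according to the presence of its right neighbor, shows that this case contains the question whether a joint spectral radius is less than one. It would also be useful to identify classes of planar arrays, beyond the symmetric ones of [7], for which an exact finite test exists.
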